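\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mon}{\mathsf{m}}

\title{Rectangular Matrix Additions without Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of J.~Xu: in the high temperature regime, random singular values satisfy a law of large numbers if and only if the logarithm of their type BC Bessel generating function converges to a sum of one-variable series, and the two limits are linked by the $q$-$\gamma$ moment--cumulant relation. Earlier proofs expand products of Dunkl operators. We instead compare the Bessel function with the Cauchy kernel. In the basis of Jack polynomials they differ by explicit weights, and in the limit the basis becomes the monomial one while the weights factor over rows. The same degeneration, read along columns, shortens the proof of concentration in low temperature.
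\end{abstract}

\section{Introduction}

\subsection{Overview}

The spectra of two matrices do not determine the spectrum of their sum. They do so asymptotically when the matrices are large, independent and invariant in law. For self-adjoint matrices the limit is Voiculescu's free convolution~\cite{Vo}, and for singular values of $N\times M$ matrices it is the rectangular free convolution of Benaych-Georges~\cite{B}.

Matrix addition extends from real, complex and quaternionic entries to every inverse temperature $\beta=2\theta>0$, and new limits appear when $\theta$ varies. In the self-adjoint case, Gorin and Marcus~\cite{GM} treated $\theta\to\infty$, while Mergny and Potters~\cite{MP} and Benaych-Georges, Cuenca and Gorin~\cite{BCG} treated $N\theta\to\gamma$. Xu~\cite{X} developed both regimes for rectangular matrices. The main theorem of that work, \cite[Theorem~4.8]{X}, characterizes the high temperature law of large numbers through Bessel generating functions. Yao~\cite{Y} later gave another proof, as part of a more general theory.

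The purpose of this paper is to prove Xu's theorem, in both directions and with its formula for the moments, from three textbook properties of Jack polynomials.

\subsection{Rectangular matrix addition}

Let $M\ge N$ be positive integers and $\theta>0$. For $a=(a_1,\dots,a_N)$ write $a^2=(a_1^2,\dots,a_N^2)$ and $\|a\|=\max_i|a_i|$. Only moments enter our arguments, so we adopt the following convention.

\begin{Definition}\label{def:tuple}
A \emph{random $N$-tuple} $a$ is given by a real linear functional $\EE$ on the symmetric polynomials in $a_1^2,\dots,a_N^2$, with $\EE[1]=1$.
\end{Definition}

This includes the two classes of distributions allowed in~\cite{X}:
\begin{itemize}\itemsep=0pt
\item[(I)] real, symmetric, compactly supported generalized functions of total mass one;
\item[(II)] probability measures with $\EE\big[e^{\varepsilon\|a\|}\big]<\infty$ for some $\varepsilon>0$.
\end{itemize}

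The \emph{Bessel generating function} of $a$ is $G_a(x)=\EE[B(a,x)]$, where $x=(x_1,\dots,x_N)$ and $B$ is the type BC Bessel function with parameters $\theta,N,M$; see Section~\ref{sec:bgf}. For $\theta=\frac12,1,2$ it is the Laplace transform of an invariant $N\times M$ matrix with singular values $a$. Accordingly, the sum $c=a\boxplus^\theta_{N,M}b$ is defined in~\cite{X} for all $\theta>0$ by
\begin{equation}\label{eq:addition}
G_c(x)=G_a(x)\,G_b(x).
\end{equation}

\subsection{Low and high temperature behavior}

Fix $\gamma>0$ and $q\ge1$. In the \emph{high temperature regime}, $M=M(N)\ge N$ and $\theta=\theta(N)>0$ satisfy
\begin{equation}\label{eq:regime}
N\to\infty,\qquad N\theta\to\gamma,\qquad M\theta\to q\gamma .
\end{equation}
In particular $\theta\to0$.

\begin{Definition}[LLN]\label{def:lln}
For a sequence of random $N$-tuples $a(N)=(a_{N,1},\dots,a_{N,N})$, put
\[
p_k^N=\frac1{2N}\sum_{i=1}^N\big[a_{N,i}^k+(-a_{N,i})^k\big].
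\]
The sequence \emph{satisfies LLN} with moments $m_1,m_2,\ldots\in\R$ if
\[
\lim_{N\to\infty}\EE\big[p^N_{k_1}\cdots p^N_{k_s}\big]=m_{k_1}\cdots m_{k_s}\qquad\text{for all } s\ge1 \text{ and } k_1,\dots,k_s\ge1 .
\]
\end{Definition}

The main theorem, stated in full as Theorem~\ref{thm:main}, says that in the regime~\eqref{eq:regime} the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[(1)] $\{a(N)\}$ satisfies LLN;
\item[(2)] $\ln G_{a(N)}(x)$ converges coefficientwise to $\sum_j\sum_l\kappa_l x_j^l/l$ for some real numbers $\kappa_l$.
\end{itemize}
It also expresses the moments $m_k$ through the numbers $\kappa_l$, which are called the \emph{$q$-$\gamma$ cumulants}. The law of large numbers for sums follows at once.

\begin{cor}[{cf.\ \cite[Theorems 1.12 and 1.13]{X}}]\label{cor:sum}
If $\{a(N)\}$ and $\{b(N)\}$ satisfy LLN, then in the regime~\eqref{eq:regime} so does $\{a(N)\boxplus^\theta_{N,M}b(N)\}$. Its $q$-$\gamma$ cumulants are the sums of those of the two summands.
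\end{cor}

In the \emph{low temperature regime}, $N$ and $M$ are fixed and $\theta\to\infty$. Let $e_k$ be the elementary symmetric polynomials. For deterministic $a,b\in\R_{\ge0}^N$ set
\begin{equation}\label{eq:poly}
v_k=\frac{N!\,M!}{(N-k)!\,(M-k)!},\qquad
P_{N,M}(z)=\sum_{l=0}^N(-1)^lz^{N-l}\sum_{i+j=l}\frac{v_l}{v_iv_j}\,e_i(a^2)e_j(b^2).
\end{equation}
This polynomial is the rectangular convolution of Gribinski and Marcus~\cite{GrM}.

\begin{thm}[{\cite[Theorem 1.6]{X}}]\label{thm:low}
Let $c=a\boxplus^\theta_{N,M}b$, and let $r=(r_1,\dots,r_N)$ be the roots of $P_{N,M}$. Then $\EE[f(c^2)]\to f(r)$ as $\theta\to\infty$, for every symmetric polynomial $f$.
\end{thm}

\subsection{Techniques and earlier work}

The proof of the main theorem in \cite[Sections~4.2--4.3]{X} follows the method of~\cite{BCG}. Joint moments are extracted from $G_{a(N)}$ by products of Dunkl operators. These products are expanded, their leading terms are isolated, and the converse implication is obtained by solving a triangular system in each degree. Yao~\cite{Y} expands the same products on power sums and matches the leading terms with non-crossing partitions. For the related type A problems of the fixed temperature LLN~\cite{CX} and the central limit theorem~\cite{X2}, Dunkl operators are combined with a topological expansion of the Bessel function.

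Our proof compares two series in Jack polynomials,
\[
\sum_\mu \EE\big[Q_\mu(a^2)\big]P_\mu(x^2)\qquad\text{and}\qquad
\sum_\mu \frac{\EE\big[Q_\mu(a^2)\big]}{W_\mu}P_\mu(x^2),
\]
where $W_\mu$ is an explicit weight. The first is the averaged Cauchy kernel, and condition~(1) says that it tends to a product of one-variable series. The second is $G_a$, and condition~(2) says the same about it. As $\theta\to0$ the $P_\mu$ become monomial symmetric functions, so such a series tends to a product exactly when its limiting coefficients factor over the rows of $\mu$. The limit of $W_\mu$ factors over rows as well. Hence (1) and (2) are equivalent.

The ingredients have precedents. Okounkov and Olshanski~\cite{OO2,OO3} computed large $N$ limits by passing to the limit in a Jack expansion and summing with the Cauchy identity, and Brennecken and R\"osler~\cite{BR} did this for Bessel functions of types A and B. In those works $\theta$ is fixed. In high temperature, the one-variable case of the comparison above appears in~\cite{BCG} and \cite[Section~5.2]{X}, where it is used after the equivalence has been proved, to rewrite the moment--cumulant relation. Our contribution is the observation that in several variables it proves the equivalence itself.

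The comparison gives the moment--cumulant relation in terms of generating functions. Cuenca~\cite{C} first showed that the operator formula of~\cite{X} follows from this form by elementary manipulations, and we include a short proof of that step. For Theorem~\ref{thm:low} we use the same facts about Jack polynomials as \cite{GM,X}, and a product of generating functions replaces the term-by-term matching in \cite[Section~3.1]{X}.

\subsection{Summary of the paper}

Section~\ref{sec:pre} collects the definitions and the quoted facts. Section~\ref{sec:low} proves Theorem~\ref{thm:low} and is not used afterwards. Section~\ref{sec:high} states the main theorem and proves the equivalence, and Section~\ref{sec:cum} derives the operator formula for the moments.

\section{Jack polynomials and Bessel functions}\label{sec:pre}

\subsection{Symmetric polynomials}

For a partition $\lambda$ we write $|\lambda|$, $l(\lambda)$ and $\lambda'$ for its size, length and transpose. Let $\Lambda=\bigoplus_n\Lambda^n$ be the graded algebra of real symmetric functions in $y=(y_1,y_2,\dots)$. The monomial functions $\mon_\lambda$, the products $e_\lambda=\prod_ie_{\lambda_i}$ and the products of power sums $p_\lambda=\prod_ip_{\lambda_i}$ are three bases of $\Lambda$. For $N\ge n$, setting $y_j=0$ for $j>N$ identifies $\Lambda^n$ with the homogeneous symmetric polynomials of degree $n$ in $N$ variables. We write $[y^\lambda]F$ for the coefficient of $y_1^{\lambda_1}y_2^{\lambda_2}\cdots$ in $F$. Expanding the exponential gives
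\begin{equation}\label{eq:exp}
\exp\bigg(\sum_{k\ge1}\frac{t_k\,p_k(y)}k\bigg)=\sum_\lambda\frac{t_{\lambda_1}\cdots t_{\lambda_{l(\lambda)}}}{z_\lambda}\,p_\lambda(y),
\end{equation}
where $z_\lambda=\prod_kk^{n_k}n_k!$ and $n_k$ is the multiplicity of $k$ in $\lambda$.

Let $P_\mu(y)=P_\mu(y;\theta)\in\Lambda^{|\mu|}$ be the monic Jack function, with Macdonald's parameter $\alpha=1/\theta$, and let
\[
Q_\mu=P_\mu\cdot\prod_{(i,j)\in\mu}\frac{\mu_i-j+\theta(\mu_j'-i)+\theta}{\mu_i-j+\theta(\mu_j'-i)+1}.
\]
The main theorem uses the following classical facts. See \cite[Chapter~VI, Sections~4 and~10]{M}, and also \cite[Theorem~1.1]{KS} for the nonnegativity in (J1) and \cite[Proposition~7.6]{St} for limits in $\theta$.
\begin{itemize}
\item[(J1)] $P_\mu=\sum_{|\lambda|=|\mu|}u_{\mu\lambda}(\theta)\,\mon_\lambda$, where the matrix $(u_{\mu\lambda}(\theta))$ is unitriangular with nonnegative entries. In $N$ variables, the $P_\mu$ with $l(\mu)>N$ vanish and the others form a basis of the symmetric polynomials.
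\item[(J2)] (Cauchy identity.) As formal power series,
\[
\sum_\mu Q_\mu(s)P_\mu(y)=\prod_{i,j}(1-s_iy_j)^{-\theta}=\exp\bigg(\theta\sum_{k\ge1}\frac{p_k(s)p_k(y)}k\bigg).
\]
\item[(J3)] $P_\mu\to\mon_\mu$ in $\Lambda^{|\mu|}$ as $\theta\to0$.
\end{itemize}
For instance, $P_{(2)}=\mon_{(2)}+\frac{2\theta}{1+\theta}\mon_{(1,1)}$. Note that the numbers $u_{\mu\lambda}(\theta)$ do not depend on $N$. One further fact from the same sources is needed only in Section~\ref{sec:low}.
\begin{itemize}
\item[(J4)] $P_\mu\to e_{\mu'}$ as $\theta\to\infty$. For each $\theta>0$ there is an algebra automorphism of $\Lambda$ that sends $Q_\mu(\,\cdot\,;\theta)$ to $P_{\mu'}(\,\cdot\,;\theta^{-1})$ for all $\mu$.
\end{itemize}

\subsection{Type BC Bessel generating functions}\label{sec:bgf}

Let $(t)_n=t(t+1)\cdots(t+n-1)$, with $(t)_0=1$. For $l(\mu)\le N$ define the positive weight
\begin{equation}\label{eq:W}
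W_\mu=\prod_{i=1}^{l(\mu)}4^{\mu_i}\,\big(N\theta-(i-1)\theta\big)_{\mu_i}\,\big(M\theta-(i-1)\theta\big)_{\mu_i}.
\end{equation}

\begin{Definition}
The \emph{type BC Bessel function} is, as in \cite[Definition~2.5]{X},
\begin{equation}\label{eq:B}
B(a,x)=\sum_{l(\mu)\le N}\frac{Q_\mu(a^2)P_\mu(x^2)}{W_\mu}.
\end{equation}
The \emph{Bessel generating function} of a random $N$-tuple $a$ is the formal power series
\begin{equation}\label{eq:G}
G_a(x)=\sum_{l(\mu)\le N}\frac{\EE\big[Q_\mu(a^2)\big]}{W_\mu}\,P_\mu(x^2).
\end{equation}
\end{Definition}

By (J1), every real symmetric series in $x_1^2,\dots,x_N^2$ with constant term $1$ equals $G_a$ for exactly one functional $\EE$. Thus~\eqref{eq:addition} defines $c$ uniquely.

In~\cite{X} the generating function is an analytic function rather than a formal series. The next routine estimate serves only to check that the two notions agree.

\begin{prop}\label{prop:analytic}
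For a distribution of class {\rm(I)} or {\rm(II)}, the function $x\mapsto\EE[B(a,x)]$ is holomorphic near $0$, and its Taylor series is~\eqref{eq:G}.
\end{prop}

\begin{proof}
Let $a,x\in\C^N$. Nonnegativity in (J1), followed by (J2), gives
\[
\sum_{|\mu|=n}\big|Q_\mu(a^2)P_\mu(x^2)\big|\le(\|a\|\|x\|)^{2n}\,[t^n](1-t)^{-\theta N^2}\le2^{\theta N^2+n}(\|a\|\|x\|)^{2n},
\]
where the last step evaluates the series at $t=\frac12$. Put $\delta=\min(\theta,1)$. Each Pochhammer symbol in~\eqref{eq:W} is at least $(\theta)_{\mu_i}\ge\delta^{\mu_i}\mu_i!$. Since $\prod_i\mu_i!\ge n!/N^n$ and $4^n(n!)^2\ge(2n)!$, we get $W_\mu\ge(\delta/N)^{2n}(2n)!$. So the part of~\eqref{eq:B} with $|\mu|=n$ is bounded by $C(C\|a\|\|x\|)^{2n}/(2n)!$ for some $C=C(N,\theta)$.

Hence~\eqref{eq:B} converges locally uniformly on $\C^{2N}$, and therefore so do all its derivatives. This allows termwise pairing in class~(I). In class~(II), dominated convergence applies for $\|x\|\le\varepsilon/C$. In both cases the resulting series of homogeneous polynomials in $x$ converges uniformly near $0$.
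\end{proof}

\section{Concentration in low temperature}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Define $C^\lambda_{\mu\nu}(\theta)$ by $Q_\mu Q_\nu=\sum_\lambda C^\lambda_{\mu\nu}(\theta)Q_\lambda$ in $\Lambda$. Use $Q_\mu(a^2)P_\mu(x^2)=P_\mu(a^2)Q_\mu(x^2)$ and compare the coefficients of $Q_\lambda(x^2)$ in~\eqref{eq:addition}. For $l(\lambda)\le N$ this gives
\begin{equation}\label{eq:lowmoment}
\EE\big[P_\lambda(c^2)\big]=\sum_{\mu,\nu}C^\lambda_{\mu\nu}(\theta)\,\frac{W_\lambda}{W_\mu W_\nu}\,P_\mu(a^2)P_\nu(b^2),
\end{equation}
a finite sum over $\mu,\nu$ of length at most $N$ with $|\mu|+|\nu|=|\lambda|$.

Let $\theta\to\infty$. By (J4), $C^\lambda_{\mu\nu}(\theta)$ is the coefficient of $P_{\lambda'}$ in $P_{\mu'}P_{\nu'}$ at parameter $\theta^{-1}$, so by (J3) it tends to $[y^{\lambda'}]\,\mon_{\mu'}\mon_{\nu'}$. The weights factor over columns in the limit:
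\[
\frac{W_\lambda}{(2\theta)^{2|\lambda|}}\longrightarrow\prod_{(i,j)\in\lambda}(N-i+1)(M-i+1)=\prod_jv_{\lambda_j'}=:v_{\lambda'} .
\]
The powers of $2\theta$ cancel in~\eqref{eq:lowmoment}. Put $A_a(t)=\sum_{k=0}^Ne_k(a^2)t^k/v_k$, so that
\[
\sum_{l(\mu)\le N}\frac{e_{\mu'}(a^2)}{v_{\mu'}}\,\mon_{\mu'}(y)=\prod_{j\ge1}A_a(y_j),
\]
and define $A_b$ likewise. As $P_\mu\to e_{\mu'}$, the limit of~\eqref{eq:lowmoment} is
\[
v_{\lambda'}\,[y^{\lambda'}]\prod_{j\ge1}A_a(y_j)A_b(y_j)=\prod_j\Big(v_{\lambda_j'}\,[t^{\lambda_j'}]A_a(t)A_b(t)\Big)=e_{\lambda'}(r),
\]
where the last equality is Vieta's formula for~\eqref{eq:poly}. Finally, by (J4) the coordinates of $f$ in the basis $\{P_\lambda\}_{l(\lambda)\le N}$ tend to its coordinates in the basis $\{e_{\lambda'}\}_{l(\lambda)\le N}$. Hence $\EE[f(c^2)]\to f(r)$.
\end{proof}

\section{Law of large numbers in high temperature}\label{sec:high}

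All limits in this section are taken in the regime~\eqref{eq:regime}. We fix a sequence of random $N$-tuples $a(N)$ and write $G_N=G_{a(N)}$.

\subsection{Main result}

The next two definitions are those of \cite[Section~4.1]{X}.

\begin{Definition}\label{def:app}
The sequence $\{a(N)\}$ is \emph{$q$-$\gamma$-LLN-appropriate}, with $q$-$\gamma$ cumulants $\kappa_1,\kappa_2,\ldots\in\R$, if
\begin{itemize}\itemsep=0pt
\item[(a)] $\partial_{x_i}^{\,l}\ln G_N\big|_{x=0}\to(l-1)!\,\kappa_l$ for all $i,l\ge1$;
\item[(b)] $\partial_{x_{i_1}}\cdots\partial_{x_{i_s}}\ln G_N\big|_{x=0}\to0$ whenever $i_1,\dots,i_s$ are not all equal.
\end{itemize}
\end{Definition}

\begin{Definition}\label{def:T}
Given $\{\kappa_l\}$, let $g(z)=\sum_{l\ge1}\kappa_lz^{l-1}$. On $\R[[z]]$ let $\partial$ be differentiation, let $*_g$ be multiplication by $g$, and set
\[
df(z)=\frac{f(z)-f(0)}z,\qquad d'f(z)=\frac{f(z)-f(-z)}z .
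\]
We write $\{m_{2k}\}=\mathrm T^{q,\gamma}_{\kappa\to m}(\{\kappa_l\})$ if
\begin{equation}\label{eq:T}
m_{2k}=[z^0]\Big(\partial+2\gamma d+\big((q-1)\gamma-\tfrac12\big)d'+*_g\Big)^{2k-1}g(z),\qquad k\ge1 .
\end{equation}
\end{Definition}

We also need the generating function form of this relation. Put $w_n=4^n(\gamma)_n(q\gamma)_n$, and consider the pair of identities
\begin{equation}\label{eq:gen}
\begin{aligned}
h(t)&:=\exp\bigg(\gamma\sum_{k\ge1}\frac{m_{2k}}k\,t^k\bigg)=\sum_{n\ge0}h_nt^n,\\
\varphi(z)&:=\exp\bigg(\sum_{l\ge1}\frac{\kappa_l}l\,z^l\bigg)=\sum_{n\ge0}\frac{h_n}{w_n}\,z^{2n}.
\end{aligned}
\end{equation}
The first is a bijection between real sequences $\{m_{2k}\}$ and real sequences $\{h_n\}$ with $h_0=1$. The second is a bijection between the latter and real sequences $\{\kappa_l\}$ whose odd terms vanish.

\begin{thm}[{\cite[Theorem 4.8 and Section 5.2]{X}}]\label{thm:main}
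The sequence $\{a(N)\}$ satisfies LLN if and only if it is $q$-$\gamma$-LLN-appropriate. In that case its odd moments and odd cumulants vanish, the identities~\eqref{eq:gen} hold, and $\{m_{2k}\}=\mathrm T^{q,\gamma}_{\kappa\to m}(\{\kappa_l\})$.
\end{thm}

We prove this for all random tuples in the sense of Definition~\ref{def:tuple}. By Proposition~\ref{prop:analytic}, this covers both classes of distributions in~\cite{X}.

\subsection{Asymptotic factorization}

Let $F_N$ be a symmetric formal power series in $y_1,\dots,y_N$, and $F$ one in $y_1,y_2,\dots$. We write $F_N\to F$ if the coefficient of each fixed monomial converges. Equivalently, for every $n$ the components of degree $n$ converge in the finite-dimensional space $\Lambda^n$. This can be tested in any fixed basis of $\Lambda^n$.

\begin{Lemma}\label{lem:factor}
Let $F_N=\sum_{l(\mu)\le N}f_N(\mu)P_\mu(y_1,\dots,y_N;\theta)$, and let $\xi(t)=\sum_{n\ge0}\xi_nt^n$ with $\xi_0=1$. Then
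\[
F_N\to\prod_{j\ge1}\xi(y_j)\qquad\Longleftrightarrow\qquad f_N(\mu)\to\prod_i\xi_{\mu_i}\quad\text{for every partition }\mu .
\]
\end{Lemma}

\begin{proof}
Fix $n$ and let $N\ge n$. By (J1), $[y^\lambda]F_N=\sum_{|\mu|=n}f_N(\mu)u_{\mu\lambda}(\theta)$ for $|\lambda|=n$. The matrix $(u_{\mu\lambda}(\theta))_{|\mu|=|\lambda|=n}$ has fixed size and tends to the identity by (J3), and so does its inverse. Hence, if one of the vectors $([y^\lambda]F_N)_{|\lambda|=n}$ and $(f_N(\lambda))_{|\lambda|=n}$ converges, the other has the same limit. It remains to note that $[y^\lambda]\prod_j\xi(y_j)=\prod_i\xi_{\lambda_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We have $p_k^N=0$ for odd $k$, and $G_N$ is even in each variable. So the odd moments and the odd cumulants vanish whenever they exist. Since~\eqref{eq:gen} is a bijection, we may fix sequences $\{m_k\}$ and $\{\kappa_l\}$ with vanishing odd terms that are related by~\eqref{eq:gen}, and it suffices to prove the equivalence for these prescribed limits.

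Define the averaged Cauchy kernel
\begin{equation}\label{eq:K}
K_N(y)=\sum_{l(\mu)\le N}\EE\big[Q_\mu(a(N)^2)\big]\,P_\mu(y_1,\dots,y_N).
\end{equation}
We show that the following statements are equivalent:
\begin{itemize}\itemsep=1pt
\item[(i)] $\{a(N)\}$ satisfies LLN with moments $\{m_k\}$;
\item[(ii)] $K_N(y)\to\prod_jh(y_j)$;
\item[(iii)] $\EE\big[Q_\mu(a(N)^2)\big]\to\prod_ih_{\mu_i}$ for every partition $\mu$;
\item[(iv)] $G_N(x)\to\prod_j\varphi(x_j)$;
\item[(v)] $\{a(N)\}$ is $q$-$\gamma$-LLN-appropriate with cumulants $\{\kappa_l\}$.
\end{itemize}

\noindent(i)$\Leftrightarrow$(ii). Since $p_k(a(N)^2)=Np^N_{2k}$, the Cauchy identity (J2) and~\eqref{eq:exp} give
\[
K_N(y)=\sum_\lambda\frac{(N\theta)^{l(\lambda)}}{z_\lambda}\,\EE\bigg[\prod_{i=1}^{l(\lambda)}p^N_{2\lambda_i}\bigg]\,p_\lambda(y_1,\dots,y_N).
\]
The definition of $h$ and~\eqref{eq:exp} give
\[
\prod_jh(y_j)=\sum_\lambda\frac{\gamma^{l(\lambda)}}{z_\lambda}\bigg(\prod_{i=1}^{l(\lambda)}m_{2\lambda_i}\bigg)p_\lambda(y).
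\]
Compare coordinates in the basis $\{p_\lambda\}$ and use $N\theta\to\gamma\ne0$.

\medskip\noindent(ii)$\Leftrightarrow$(iii). This is Lemma~\ref{lem:factor} applied to~\eqref{eq:K}.

\medskip\noindent(iii)$\Leftrightarrow$(iv). For fixed $\mu$, the shifts $(i-1)\theta$ in~\eqref{eq:W} tend to $0$, so
\[
W_\mu\to\prod_iw_{\mu_i}>0 .
\]
Thus (iii) holds if and only if $\EE[Q_\mu(a(N)^2)]/W_\mu\to\prod_i(h_{\mu_i}/w_{\mu_i})$ for every $\mu$. By Lemma~\ref{lem:factor} applied to~\eqref{eq:G} in the variables $y_j=x_j^2$, this is equivalent to (iv).

\medskip\noindent(iv)$\Leftrightarrow$(v). The coefficient of a given monomial in $\ln G_N$ is a polynomial, independent of $N$, in the coefficients of its divisors in $G_N$, and vice versa. So (iv) is equivalent to
\[
\ln G_N(x)\to\sum_j\ln\varphi(x_j)=\sum_j\sum_{l\ge1}\frac{\kappa_l}l\,x_j^l ,
\]
which is Definition~\ref{def:app} written in terms of Taylor coefficients.

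\medskip
This proves the equivalence together with~\eqref{eq:gen}. Formula~\eqref{eq:T} follows from~\eqref{eq:gen} by the one-variable calculation in Proposition~\ref{prop:operator} below.\qed

\begin{Remark}
The type A Bessel function has the expansion~\eqref{eq:B} with $a,x$ in place of $a^2,x^2$ and with $W_\mu=\prod_i(N\theta-(i-1)\theta)_{\mu_i}$; see~\cite{OO1}. With $w_n=(\gamma)_n$, the same chain of equivalences therefore gives the self-adjoint criterion of~\cite{BCG}, with the moment--cumulant relation in generating function form.
\end{Remark}

\subsection{$q$-$\gamma$ convolution}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Theorem~\ref{thm:main} makes both summands appropriate. Taking logarithms in~\eqref{eq:addition} shows that the sum is appropriate and that the cumulants add. The other direction of Theorem~\ref{thm:main} then gives LLN for the sum.
\end{proof}

\section{$q$-$\gamma$ cumulants and moments}\label{sec:cum}

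It remains to pass from~\eqref{eq:gen} to~\eqref{eq:T}. Up to normalization, this implication is the theorem of \cite[Section~3.2]{C}. As in that proof, we apply powers of a lowering operator to $\partial\varphi$.

\begin{prop}\label{prop:operator}
If $\{m_{2k}\}$ and $\{\kappa_l\}$ are related by~\eqref{eq:gen}, then~\eqref{eq:T} holds.
\end{prop}

\begin{proof}
Put
\[
D=\partial+2\gamma d+\big((q-1)\gamma-\tfrac12\big)d',\qquad f_j=(D+*_g)^{j-1}g,\qquad \psi=2\gamma\,d\varphi .
\]
We must show that $f_{2n}(0)=m_{2n}$. Differentiating the first line of~\eqref{eq:gen} gives Newton's recurrence
\begin{equation}\label{eq:newton}
m_{2n}=\frac{nh_n}\gamma-\sum_{k=1}^{n-1}m_{2k}\,h_{n-k},\qquad n\ge1,
\end{equation}
so it is enough to check that the numbers $f_{2n}(0)$ satisfy it too.

The operator $D$ lowers degrees by one: $D1=0$, and for $n\ge1$,
\[
Dz^{2n-1}=2(q\gamma+n-1)z^{2n-2},\qquad Dz^{2n}=2(\gamma+n)z^{2n-1}.
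\]
Hence $D^{2n-1}z^{2n-1}=w_n/(2\gamma)$. The series $\partial\varphi$ and $\psi$ are odd, and their coefficients of $z^{2n-1}$ are $2nh_n/w_n$ and $2\gamma h_n/w_n$. Therefore, for $n\ge1$,
\begin{equation}\label{eq:const}
[z^0]D^{2n-1}\partial\varphi=\frac{nh_n}\gamma,\qquad[z^0]D^{2n-1}\psi=h_n,\qquad[z^0]D^{2n-2}\psi=0 .
\end{equation}

Since $\partial\varphi=g\varphi$, $\varphi(0)=1$ and $\varphi$ is even, every $f\in\R[[z]]$ satisfies
\[
\partial(\varphi f)=\varphi\,(\partial f+gf),\qquad d(\varphi f)=\varphi\,df+f(0)\,d\varphi,\qquad d'(\varphi f)=\varphi\,d'f .
\]
Taking $f=f_j$ gives $\varphi f_{j+1}=D(\varphi f_j)-f_j(0)\psi$. We iterate, starting from $\varphi f_1=\partial\varphi$:
\[
\varphi f_{2n}=D^{2n-1}\partial\varphi-\sum_{j=1}^{2n-1}f_j(0)\,D^{2n-1-j}\psi .
\]
By~\eqref{eq:const}, the constant term of this identity is
\[
f_{2n}(0)=\frac{nh_n}\gamma-\sum_{k=1}^{n-1}f_{2k}(0)\,h_{n-k},
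\]
which is~\eqref{eq:newton}.
\end{proof}

\begin{ex}
From~\eqref{eq:gen} we get $h_1=w_1\kappa_2/2$ and $h_2=w_2(\kappa_4/4+\kappa_2^2/8)$. Then~\eqref{eq:newton} gives
\[
m_2=2q\gamma\,\kappa_2,\qquad m_4=8q\gamma(\gamma+1)(q\gamma+1)\,\kappa_4+4q\gamma(q\gamma+\gamma+1)\,\kappa_2^2,
\]
in agreement with \cite[Section~5.1]{X}.
\end{ex}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{B} Benaych-Georges F., Rectangular random matrices, related convolution, \emph{Probab. Theory Related Fields} \textbf{144} (2009), 471--515, arXiv:math/0507336.

\bibitem{BCG} Benaych-Georges F., Cuenca C., Gorin V., Matrix addition and the Dunkl transform at high temperature, \emph{Comm. Math. Phys.} \textbf{394} (2022), 735--795, arXiv:2105.03795.

\bibitem{BR} Brennecken D., R\"osler M., Limits of Bessel functions for root systems as the rank tends to infinity, arXiv:2401.02515.

\bibitem{C} Cuenca C., Cumulants in rectangular finite free probability and beta-deformed singular values, arXiv:2409.04305.

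\bibitem{CX} Cuenca C., Xu J., Law of large numbers for continuous $N$-particle ensembles at fixed temperature, arXiv:2512.04394.

\bibitem{GM} Gorin V., Marcus A.W., Crystallization of random matrix orbits, \emph{Int. Math. Res. Not.} \textbf{2020} (2020), 883--913.

\bibitem{GrM} Gribinski A., Marcus A.W., A rectangular additive convolution for polynomials, \emph{Comb. Theory} \textbf{2} (2022), no.~1.

\bibitem{KS} Knop F., Sahi S., A recursion and a combinatorial formula for Jack polynomials, \emph{Invent. Math.} \textbf{128} (1997), 9--22.

\bibitem{M} Macdonald I.G., \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MP} Mergny P., Potters M., Rank one HCIZ at high temperature: interpolating between classical and free convolutions, \emph{SciPost Phys.} \textbf{12} (2022), 022.

\bibitem{OO1} Okounkov A., Olshanski G., Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} \textbf{4} (1997), 69--78.

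\bibitem{OO2} Okounkov A., Olshanski G., Asymptotics of Jack polynomials as the number of variables goes to infinity, \emph{Int. Math. Res. Not.} \textbf{1998} (1998), 641--682, arXiv:q-alg/9709011.

\bibitem{OO3} Okounkov A., Olshanski G., Limits of BC-type orthogonal polynomials as the number of variables goes to infinity, arXiv:math/0606085.

\bibitem{St} Stanley R.P., Some combinatorial properties of Jack symmetric functions, \emph{Adv. Math.} \textbf{77} (1989), 76--115.

\bibitem{Vo} Voiculescu D., Limit laws for random matrices and free products, \emph{Invent. Math.} \textbf{104} (1991), 201--220.

\bibitem{X} Xu J., Rectangular matrix additions in low and high temperatures, \emph{SIGMA} \textbf{22} (2026), 053, arXiv:2303.13812.

\bibitem{X2} Xu J., Central limit theorem for continuous $N$-particle systems in fixed- and high-temperature: single level, arXiv:2610.27166.

\bibitem{Y} Yao A., Approximating the coefficients of the Bessel functions, arXiv:2510.10370.

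\end{thebibliography}

\end{document}
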